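\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Variable Curvature Support Theorem}
\numberwithin{equation}{section}

\newcommand{\Neg}{{\rm Neg}_c(S)}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\Sinf}{S^1_\infty}
\newcommand{\bS}{{\mathbb S}}

\title{Negatively curved cone metrics and the support of the Liouville current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two cone metrics of variable negative curvature on a closed surface have Liouville currents with the same support. Up to isotopy, either they differ by a constant factor, or both are pulled back from one orbifold by a branched covering that takes every cone point to a point of even order. This extends the Current Support Theorem of Erlandsson, Leininger and Sadanand beyond constant curvature, and answers the negatively curved case of a question of theirs.
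\end{abstract}

\section{Introduction}

Fix a closed oriented surface $S$ of genus at least two. Let $\Neg$ be the set of negatively curved Riemannian cone metrics on $S$ that have at least one cone point and all cone angles greater than $2\pi$; see \S\ref{S:metrics} for the regularity we assume. Building on work of Otal \cite{Otal}, Hersonsky and Paulin \cite{HP} showed that $\varphi\in\Neg$ is determined up to isotopy by its marked length spectrum, and so by its Liouville current $L_\varphi$. Constantine \cite{Con} extended this to nonpositive curvature.

Because of the cone points, the support $\CG_\varphi$ of $L_\varphi$ is a proper subset of the space of geodesics, and one can ask how much of $\varphi$ this set remembers. The answer is known in constant curvature. For flat metrics, Duchin, Erlandsson, Leininger and Sadanand \cite{DELS} showed that only affine deformations preserve it. For hyperbolic cone metrics, the Current Support Theorem of Erlandsson, Leininger and Sadanand \cite{ELS} says that only deformations lifted from certain orbifolds do. Both proofs use a developing map to a model plane. Question (Q6) of \cite{ELS} asks for a version in variable negative or nonpositive curvature, where there is no such map. Its authors point out that lifts of negatively curved orbifold metrics must be allowed, and they expect further exceptions. We show that in negative curvature there are none.

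Call a branched covering $q\colon S\to\CO$ of a closed oriented orbifold {\em even} if its local degree at each point $x$ is at least the order of $q(x)$, and is larger only if that order is even. Equivalently, a metric on $\CO$ pulls back to a metric whose cone points have angle greater than $2\pi$ and lie over points of even order.

\begin{maintheorem}
Let $\varphi_1,\varphi_2\in\Neg$. Then $\CG_{\varphi_1}=\CG_{\varphi_2}$ if and only if
\begin{enumerate}
\item $\varphi_2$ is isotopic to a constant multiple of $\varphi_1$, or
\item there are an even branched covering $q\colon S\to\CO$ and negatively curved metrics $\rho_1,\rho_2$ on $\CO$ such that $\varphi_i$ is isotopic to $q^*\rho_i$ for $i=1,2$.
\end{enumerate}
\end{maintheorem}

Say that $\varphi$ is {\em rigid} if $\CG_\varphi$ determines it in $\Neg$ up to isotopy and scale, and {\em flexible} if not.

\begin{corollary}\label{C:flexible}
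A metric $\varphi\in\Neg$ is flexible if and only if it is pulled back by an even branched covering. In that case $q\colon S\to\CO$ can be chosen so that the members of $\Neg$ with support $\CG_\varphi$ are exactly those isotopic to pullbacks by $q$.
\end{corollary}

So $\varphi$ is rigid as soon as one cone angle lies outside $\pi\mathbb Q$, or rotation by $\pi$ fails to be a local isometry at one cone point. The corollary is new even when $\varphi$ is hyperbolic. Let $\Gamma^0<{\rm PSL}_2(\mathbb R)$ be generated by its holonomy and the half-turns about its developed cone points. Then $\varphi$ is rigid among {\em all} negatively curved cone metrics exactly when $\Gamma^0$ is indiscrete.

\subsection{Outline}

Suppose that the supports agree and the currents are not proportional. The chains of Bankovic and Leininger \cite{BL} match up the cone points. At each cone point $\zeta$ they give a homeomorphism $h_\zeta$ between the two circles of directions that commutes with rotation by $\pi$; see \S\ref{S:cone}. Ergodicity of the Liouville measure shows that $h_\zeta$ is nowhere bi-Lipschitz.

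The main difficulty is that the curvature of horocycles can jump across a geodesic that hits a cone point. In \S\ref{S:jumps} we show that under our assumptions it does not. We follow two rays that leave $\zeta$ at an angle in $\pi\mathbb Z$. The irregularity of $h_\zeta$ forces the jumps met near the two rays to match, and a recurrence argument brings both rays back to $\zeta$ at once. The resulting relations make the jumps vanish. This step borrows the idea of drift from Ratner \cite{Rat} and Benoist--Quint \cite{BQ}, and the function whose jumps we compare resembles the templates of Tsujii--Zhang \cite{TZ}.

Without jumps, the horocycles define a flat connection on the unit tangent bundle, which replaces the developing map. As in \cite{ELS}, the two holonomies are conjugate. In \S\ref{S:holonomy} we show that they lie, together with the half-turns, in a locally discrete group of circle diffeomorphisms. We use the expansion method of \cite{SS}; compare \cite{Der}. In \S\ref{S:proof} we adapt Otal's angle argument to turn this group into a group of isometries. This produces the orbifolds, which we then match using \cite{ELS}.

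The estimates in \S\ref{S:prelim} follow the pattern of the Hopf--Sinai theory of dispersing billiards \cite{CM}. The ``if'' direction of the theorem is proved in \S\ref{S:deform}.

\section{Preliminaries}\label{S:prelim}

\subsection{Cone metrics and basic geodesics}\label{S:metrics}

A metric in $\Neg$ is smooth and Riemannian on the complement $\dot S$ of a finite nonempty set. In geodesic polar coordinates about a point of this set it is $dr^2+f(r,\theta)^2d\theta^2$, where $f/r\to1$, $\theta\in\mathbb R/\Theta\mathbb Z$ and $\Theta>2\pi$. Its curvature $K$ is Lipschitz and $\sup K<0$. Negatively curved metrics on an orbifold are defined in the same way, with $\Theta=2\pi/n$ at a point of order $n\geq1$.

We scale so that $K\leq-1$. The universal cover $\tS$ is then CAT$(-1)$. Its boundary is $\Sinf$ and its set of cone points is $\CC$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

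A geodesic is {\em nonsingular} if its interior misses $\CC$. A complete geodesic is {\em basic} if it is a limit of nonsingular ones. We use the following facts from \cite{BL} and \cite[\S\S2,4,5]{Con}. The set $\CG_\varphi$ consists of the endpoint pairs of basic geodesics. A limit of nonsingular geodesics satisfies the {\em angle condition}: at each cone point it makes angle $\pi$ on one side, and this side changes at most once. Only countably many complete geodesics satisfy this condition and contain two cone points. One that satisfies it and contains a single cone point is basic. Finally, $L_\varphi$ determines the marked length spectrum, so \cite{HP} or \cite[Corollary 2]{Con} gives the following.

\begin{theorem}\label{T:HP}
If $L_{\varphi_1}$ and $L_{\varphi_2}$ are proportional, then $\varphi_2$ is isotopic to a multiple of $\varphi_1$.
\end{theorem}

\subsection{Fronts}

A point $p\in\tS\cup\Sinf$ {\em sees} $x$ if the geodesic between them is nonsingular. We then write $u_p(x)$ for the curvature at $x$ of the circle or horocycle centered at $p$. For $p\in\tS$, let $\theta_p(z)$ be the direction at $p$ of the geodesic to $z$. Let $J_p(x)$ be the value at $x$ of the Jacobi field with $J=0$ and $J'=1$ at $p$. If the ray tangent to a unit vector $v$ at $x$ is nonsingular and ends at $a$, put
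\[ m(v)=u_a(x). \]
This also makes sense for directions at cone points. We have $1\leq m\leq C$, and $m$ is continuous where it is defined.

A {\em window} is a geodesic arc $\Sigma$, parametrized by arclength $s$, lying well inside a disc without cone points. A {\em front} is a family of rays $\gamma_s$ of one of two kinds. The first is the pencil of rays from a point of $\tS$, parametrized by angle. The second continues beyond a window the geodesics from a {\em source} $p\in\tS\cup\Sinf$. Here $p$ sees the whole disc from distance at least $1$, and its geodesics cross $\Sigma$ at angles near $\pi/2$. Constants may depend on the size of the disc.

The {\em depth} $J_s(t)$ of $\gamma_s(t)$ is the length of the normal part of $\partial_s\gamma_s(t)$. A {\em cut} is a parameter whose ray hits a cone point, and its depth is that of the first such point.

Along a geodesic from $p$, the function $u_p=J'/J$ solves $u'+u^2+K=0$. The difference of two solutions, along nearby geodesics, therefore satisfies
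\begin{equation}\label{E:riccati}
(u-\tilde u)'=-(u+\tilde u)(u-\tilde u)-(K-\tilde K).
\end{equation}
Since $K$ is Lipschitz, we have the following standard consequences.

\begin{enumerate}
\item[(F1)] We have $u_p\geq1$, and $u_p\leq C$ away from $p$. Let $x$ lie on a nonsingular geodesic from $p$ to $z$, and let $J$ be the Jacobi field with $J'/J=u_p$. Then
\[ \frac1{u_p(x)+u_z(x)}=J(x)^2\int_x^zJ^{-2}. \]
If $p,z\in\tS$ are not close to $x$, then $J_p(z)=J_z(p)\asymp J_p(x)J_x(z)$.
\item[(F2)] Suppose the rays over an interval $I$ are nonsingular up to time $t$, and $w=|I|J_s(t)\leq C$ for some $s\in I$. Then $\log J_s(t)$ varies by $O(w)$ on $I$. In particular the swept sector has width $\asymp w$ at time $t$.
\item[(F3)] Consider two rays whose parameters differ by $\epsilon$, with no cut of depth less than $\Lambda$ between them. Let $z,z'$ be points on them, possibly at infinity, that have depth at least $\Lambda$ and see the initial points from distance at least $1$. Then $u_z$ and $u_{z'}$ differ by $O(\epsilon+\Lambda^{-2})$ at the initial points.
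\item[(F4)] If $p_n\to b\in\Sinf$ and each $p_n$ sees an open disc, then so does $b$. On the disc $u_{p_n}\to u_b$. After affine normalization, $\theta_{p_n}$ converges locally in $C^1$ to a function $\theta_b$ that depends only on $b$, up to affine maps.
\end{enumerate}
For (F3), note that $|K-\tilde K|\leq C\epsilon J$ at depth $J$, and that \eqref{E:riccati} damps an error made there by a factor $\asymp J^{-2}$. The first claim of (F4) holds because, by (F2), the sectors over the disc have definite width at each fixed distance from it.

A parameter $s$ is {\em $\ell$-good} if $d(\gamma_s(t),\CC)\geq\min(\ell J_s(t),\eta_*)$ for all $t\geq0$. The constant $\eta_*>0$ is fixed in the next proof.

\begin{lemma}\label{L:cuts}
Every front has the following properties, where $\Lambda\geq1$.
\begin{enumerate}
\item[(a)] For each $A\geq2$ there is $\eta>0$ with this property. An interval of length at most $\eta/\Lambda$ with no cut of depth $\leq\Lambda$ has at most $C\log^2A$ cuts of depth $\leq A\Lambda$.
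\item[(b)] There are at most $C\Lambda$ cuts of depth $\leq\Lambda$.
\item[(c)] For $T\geq c$, the set of $s$ with $d(\gamma_s(t),\CC)\leq\delta e^{-t/2}$ for some $t\geq T$ has measure at most $C\delta e^{-cT}$.
\item[(d)] Identify the parameters of two fronts through windows by a $C$-bi-Lipschitz map. For small $\ell$, every interval of length $\ell^{2/3}$ contains a parameter that is $\ell$-good for both.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise there are counterexamples with $\eta\to0$. By (F2), their widths at depth $\Lambda$ tend to zero. Translate by $\pi_1S$ and pass to a subsequence. The relevant parts of the rays then accumulate only on segments of length $O(\log A)$ that share an initial germ and satisfy the angle condition. There are $O(\log A)$ such segments, each containing $O(\log A)$ cone points. A cone point causes at most one cut, so we have a contradiction.

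(b) By (a), the number $N(\Lambda)$ of these cuts satisfies $N(A\Lambda)\leq C\log^2A\,(N(\Lambda)+\Lambda/\eta)$. Fix $A$ with $C\log^2A<A/2$ and iterate.

(c) By (F2), if $\gamma_s$ comes within a small distance $r$ of $\CC$ at depth $J$, then $s$ is within $Cr/J$ of a cut of depth $\leq CJ$, or of an end of the window. Use (b) and sum over $J\asymp2^n\geq ce^T$, noting that $e^{-t/2}\leq CJ^{-c}$.

(d) Fix a large $A$, and take $\eta$ from (a) for $A^4$. Start with a subinterval $I_0$ of length $r_0\asymp\ell^{2/3}$ that has no cut of depth $\leq1$. Put $r_k=r_0A^{-k}$ and $\Lambda_k=\min(A^{4k},\eta/r_k)$. By (a), we can choose intervals $I_k$ of length $r_k$, each in the middle third of the previous one, with no cut of depth $\leq\Lambda_k$ for either front. Their common point $s$ is at distance at least $cr_k$ from every cut with depth in $(\Lambda_k,\Lambda_{k+1}]$. Also $r_k\geq\min(\eta/\Lambda_k,cr_0^{4/3})$, and $r_0^{4/3}\gg\ell$. By the observation in (c), $s$ is $\ell$-good for a suitable $\eta_*$.
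\end{proof}

\subsection{Typical rays}

Call $a\in\Sinf$ {\em tame} if a ray to $a$ satisfies $d(\gamma(t),\CC)\geq ce^{-t/2}$ for some $c>0$ and all large $t$. Asymptotic rays approach each other at rate $e^{-t}$. So the choice of ray is immaterial, and a tame point that sees a regular point sees a neighborhood of it. By Lemma~\ref{L:cuts}(c), almost every ray of a front has a tame endpoint. Let $\nu_W$ be the distribution of the endpoints of a front $W$, and write $\nu_x$ when $W$ is the pencil at $x$.

\begin{lemma}\label{L:ac}
Let $A$ be a Borel set of tame endpoints of nonsingular rays of $W$, all seen by a regular point $y$. Then
\[ \nu_y(A)\geq\int_A\lim_{t\to\infty}\frac{J_s(t)}{J_y(\gamma_s(t))}\,d\nu_W. \]
The integrand is positive, and it is $1+O(d(x,y))$ if $W$ is the pencil at a nearby point $x$. Consequently, almost every ray of any front is asymptotic to a geodesic in any given set of full Liouville measure.
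\end{lemma}

\begin{proof}
We may assume that $A$ corresponds to a compact set of parameters and that $y$ sees $\gamma_s(t)$ for all large $t$, uniformly in $s$. The maps $s\mapsto\theta_y(\gamma_s(t))$ are injective, by convexity of balls and horoballs, and they converge uniformly. By \eqref{E:riccati}, their derivatives converge uniformly to the integrand, which has the stated properties. Lebesgue measure is upper semicontinuous under Hausdorff convergence of compact sets, and this gives the inequality. For the last claim, let $y$ range over a countable dense set of typical points.
\end{proof}

\begin{proposition}\label{P:ergodic}
The geodesic flow is ergodic for the Liouville measure.
\end{proposition}

\begin{proof}
Forward Birkhoff averages of continuous functions depend only on the forward endpoint $v^+$, and backward averages only on $v^-$. So it suffices to treat a function on $T^1\dot S$ with $F(v)=1_A(v^+)=1_B(v^-)$ almost everywhere.

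Let $v_0$ be tangent to a complete nonsingular geodesic, and let $\epsilon>0$ be small. Lemmas~\ref{L:cuts}(c) and~\ref{L:ac} give a neighborhood $U$ of $v_0$ in which
\begin{equation}\label{E:TV}
|\nu_x(E)-\nu_y(E)|\leq\epsilon\,d(x,y)
\end{equation}
for all sets $E$ of forward, or of backward, endpoints of vectors of $U$.

Suppose that the fiber of $U$ over a typical point $x$ contains density points of both $\{F=1\}$ and $\{F=0\}$. We may take them tangent to nonsingular geodesics $(b,a)$ and $(b',a')$ with tame ends. Then $\nu_x(A\cap[a,a'])=\nu_x(B\cap[b,b'])$. Move transversally to a typical point $y$ at a small distance $\delta$. By \eqref{E:TV}, the integrals of $F$ over
\[ [\theta_y(a),\theta_y(a')]\qquad\text{and}\qquad[\theta_y(b)+\pi,\theta_y(b')+\pi] \]
differ by at most $2\epsilon\delta$. These two intervals differ by an interval of length $\asymp\delta$ at each end. By \eqref{E:TV} and the choice of density points, $F$ has mean $1-O(\epsilon)$ on one end interval and $O(\epsilon)$ on the other. This is a contradiction. So $F$ is almost everywhere constant on typical fibers of $U$, and by \eqref{E:TV} on $U$.

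Let $\mathcal N$ be the closed invariant set of vectors near which $F$ is not almost everywhere constant. We have shown that each vector in $\mathcal N$ is tangent, up to sign, to a ray from a cone point. By Lemma~\ref{L:ac}, almost every such ray is asymptotic to a recurrent nonsingular geodesic, and so avoids $\mathcal N$. Hence $\mathcal N$ has zero $2$-dimensional Hausdorff measure, and it cannot disconnect $T^1\dot S$.
\end{proof}

A point $\gamma(t)$ on a ray of a front is {\em $\eta$-clear} if $d(\gamma(t-r),\CC)\geq\eta e^{-r/2}$ for $0\leq r\leq t$, the source not being counted. For large $t$, the source then sees a disc of radius $c\eta$ about $\gamma(t)$. An {\em $\epsilon$-passage} is a closest approach, within distance $\epsilon$, to a cone point $\xi$. Its {\em direction} is the direction at $\xi$ toward the source. It is $\eta$-clear if the same inequality holds with $\xi$ not counted either.

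\begin{corollary}\label{C:typical}
Almost every ray of any front equidistributes for the Liouville measure. Along it, the times that are not $\eta$-clear have upper density $O(\eta)$, and the $\epsilon$-passages that are not $\eta$-clear have upper frequency $O(\epsilon\eta)$. The $\epsilon$-passages with direction in a given interval $I$, where $|I|\gg\epsilon$, have frequency $\asymp\epsilon|I|$.
\end{corollary}

\begin{proof}
The corresponding bounds for the Liouville measure follow by integrating Lemma~\ref{L:cuts}(c) over base points, or over the circle of radius $\epsilon$ about $\xi$. The last bound is a direct computation. Now apply the ergodic theorem and Lemma~\ref{L:ac}. Along two asymptotic rays with a tame endpoint, the ratio of the distances to $\CC$ tends to $1$, so the bounds transfer.
\end{proof}

\section{Deformations}\label{S:deform}

\begin{theorem}\label{T:deform}
If $q\colon S\to\CO$ is an even branched covering, then $\CG_{q^*\rho}$ is the same for all negatively curved metrics $\rho$ on $\CO$.
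\end{theorem}

\begin{proof}
For hyperbolic metrics this is \cite[Theorem 3.1]{ELS}. In general write $\rho=e^{2w}\rho_0$ with $\rho_0$ hyperbolic. The function $w$ is continuous, since in orbifold charts $\rho$ has bounded curvature and all total angles are $2\pi$ \cite{Res}. For $0\leq t\leq1$, the metric $\rho_t=e^{2tw}\rho_0$ has curvature $e^{-2tw}(te^{2w}K-1+t)\leq-c$.

In the universal cover of $\CO$, a $\rho_t$-geodesic passes through a point of even order exactly when the half-turn about that point exchanges its endpoints. This condition does not involve $t$. So if a $\rho$-geodesic avoids the points of even order, the $\rho_t$-geodesics with the same endpoints form a homotopy that avoids them too. Parametrize the homotopy by nearest point projections. By cocompactness it is uniformly continuous.

Away from the points of even order, $\tS\to\CO$ is an orbifold covering. So the homotopy lifts, and its tracks have bounded diameter. Hence each $q^*\rho$-geodesic avoiding the preimages of those points has the endpoints of a nonsingular $q^*\rho_0$-geodesic. Taking closures gives $\CG_{q^*\rho}\subset\CG_{q^*\rho_0}$. Reversing the path gives equality.
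\end{proof}

\section{Geodesics and cone points}\label{S:cone}

From now on $\CG_{\varphi_1}=\CG_{\varphi_2}$. Call a point of $\Sinf$ {\em generic} if, in neither metric, it is an end of a geodesic that satisfies the angle condition and contains two cone points. A direction $\theta$ at a cone point $\zeta$ is {\em generic} if the rays in the directions $\theta+k\pi$, $k\in\mathbb Z$, are nonsingular and have generic endpoints $x_k$. Each definition excludes a countable set. Following \cite{BL}, we call $(x_k)$ a {\em chain} with center $\zeta$. We call the geodesics $(x_k,x_{k+1})$ {\em chain lines}. The next result is the variable curvature form of results in \cite[\S4]{BL} and \cite[\S4]{ELS}.

\begin{proposition}\label{P:cone}
The cone points of the two metrics on $\tS$ can be identified equivariantly so that the following hold.
\begin{enumerate}
\item[(a)] A geodesic with a generic endpoint is nonsingular for both metrics or for neither. Chains and their centers are the same for both, as is the side of a chain line on which a cone point lies.
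\item[(b)] Cone angles agree. At each $\zeta$ there is an orientation preserving homeomorphism $h_\zeta$ of the circles of directions with $h_\zeta\circ\theta^1_\zeta=\theta^2_\zeta$ on $\Sinf\cup(\CC\smallsetminus\{\zeta\})$. Its lift to $\mathbb R$ commutes with translation by $\pi$.
\item[(c)] Two cone points see each other in both metrics or in neither.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b$ be generic, and let $(b,a)$ and $(b,a')$ be distinct basic geodesics. We claim that they meet if and only if no basic geodesic from $b$ ends strictly between $a$ and $a'$.

If they meet, they share a ray from $b$ to a cone point, and they are its two continuations with angle $\pi$. Geodesics between them violate the angle condition. If they are disjoint, then by Gauss--Bonnet only finitely many cone points lie between them near $b$. So some point between them sees $b$, and a basic extension of that ray ends between $a$ and $a'$. This proves the claim.

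A singular basic geodesic from $b$ always belongs to such a meeting pair. So the support determines which geodesics from $b$ are nonsingular. It also determines which sequences are chains.

Let $\ell$ be a nonsingular geodesic with generic ends, and consider a chain with center $\zeta$. The closed arc of $\Sinf$ on the far side of $\ell$ subtends an angle less than $\pi$ at $\zeta$. It cannot contain two consecutive $x_k$. Nor can it contain every second $x_k$, since no orbit of a nontrivial rotation lies in less than half a circle. So some chain line has both ends on the side of $\ell$ containing $\zeta$. Hence the center of the chain is on the same side of $\ell$ in both metrics. Any two cone points are separated by some such $\ell$. Thus having a common center does not depend on the metric, and this defines the identification. Chain lines are limits of such geodesics $\ell$, which proves (a).

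Chains give a bijection between the generic directions at $\zeta$ for the two metrics. It preserves cyclic order and commutes with rotation by $\pi$. It therefore extends to a homeomorphism $h_\zeta$, and the formula in (b) holds on $\Sinf$. Comparing rotation numbers shows that the cone angles agree. The direction $\theta_\zeta(\xi)$ is determined by the sides on which $\xi$ lies of the chain lines through $\zeta$, so (b) follows.

Finally, $\chi$ lies between $\zeta$ and $\xi$ exactly when $\theta_\chi(\zeta)$ and $\theta_\chi(\xi)$ are at least $\pi$ apart. This condition is preserved by $h_\chi$, which gives (c).
\end{proof}

\section{Horocycles at cone points}\label{S:jumps}

{\em Until \S\ref{S:end} we also assume that $L_{\varphi_1}$ and $L_{\varphi_2}$ are not proportional.} Unlabelled objects refer to $\varphi_1$, and by symmetry all results hold for $\varphi_2$ as well. The goal of this section is the following.

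\begin{proposition}\label{P:nojump}
At every cone point, $m(\theta+\pi)=m(\theta-\pi)$ for every generic direction $\theta$.
\end{proposition}

\subsection{Limits of the maps $h_\zeta$}

\begin{lemma}\label{L:limit}
Suppose that cone points $p_n\to b\in\Sinf$ all see an open disc. Restrict $h_{p_n}$ to the directions that meet the disc. After affine changes of domain and range, these maps converge locally uniformly to a homeomorphism $h_b$ that does not depend on the sequence. No $h_b$ and no $h_\zeta$ is bi-Lipschitz on any interval.
\end{lemma}

\begin{proof}
Choose nonsingular geodesics $(b,a)$ and $(b,a')$ through the disc, with $a,a'$ generic. They are also nonsingular for $\varphi_2$. The sector at $p_n$ between $a$ and $a'$ contains the same cone points in both metrics, by Proposition~\ref{P:cone}(b). Apart from $p_n$, none of them lies in a certain fixed neighborhood of $b$. So (F4) applies to $\varphi_2$ along an arc that crosses this sector close to $b$.

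Thus, for $i=1,2$, the normalized $\theta^i_{p_n}$ converge to monotone functions $\theta^i_b$ on the arc $(a,a')$. The function $\theta_b^i$ is nonconstant on a subarc exactly when uncountably many nonsingular geodesics from $b$ end there. This does not depend on $i$. Hence $\theta_b^2=h_b\circ\theta_b^1$ for a homeomorphism $h_b$, and the convergence follows.

Suppose that $h_b$ or $h_\zeta$ is bi-Lipschitz on an interval. By Corollary~\ref{C:typical}, some point of $\Sinf$ is then the end of an equidistributed ray for each metric. The two geodesic flows, on the compact spaces of all geodesics, are orbit equivalent by a map preserving endpoints. An orbit can equidistribute to only one projective class of currents. So $L_{\varphi_1}$ and $L_{\varphi_2}$ are proportional, contrary to assumption.
\end{proof}

\subsection{Pairs of fronts}

Given a window $\Sigma$, let $\beta_p(s)$ be the derivative along $\Sigma$ of the distance or Busemann function of $p$. It is nondecreasing, and $\beta_p'=(1-\beta_p^2)u_p$ where $p$ sees $\Sigma$. For $z$ beyond the window, the geodesic from $p$ to $z$ crosses $\Sigma$ at the zero $s_p(z)$ of $\beta_p+\beta_z$. For two sources $p,q$ this gives, in the supremum norm,
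\begin{equation}\label{E:shift}
|s_q(z)-s_p(z)|\leq C\|\beta_p-\beta_q\|.
\end{equation}

\begin{lemma}\label{L:harnack}
If cone points $p,q$ are sources of fronts through $\Sigma$, then $|(\beta_p-\beta_q)'|\leq C|\beta_p-\beta_q|$.
\end{lemma}

\begin{proof}
Let $p\neq q$ subtend the angle $\epsilon$ at $x\in\Sigma$. In the pencil at $x$, let $\xi$ be a cone point of least depth $\Lambda$ in the closed sector between them. By (F3) it suffices to show that $\Lambda^{-2}\leq C\epsilon$. This is clear unless $\epsilon\Lambda$ is small. In that case $\xi$ is within $C\epsilon\Lambda$ of both $[x,p]$ and $[x,q]$. Say $\xi\neq q$. By (F1) and (F2), the sector from $q$ over the disc extends a distance $c/\Lambda$ to each side of $[x,q]$ near $\xi$. It does not contain $\xi$, so $\epsilon\Lambda\geq c/\Lambda$.
\end{proof}

Fix two windows $\Sigma,\hat\Sigma$. A {\em pair} $P$ consists of cone points $p,\hat p$ that are sources of fronts through these windows, together with a map $R_P$ from the directions at $p$ to those at $\hat p$. We require $R_P$ to be a deck transformation followed by a rotation through a multiple of $\pi$, and to induce a map $\Phi_P\colon\Sigma\to\hat\Sigma$. By Proposition~\ref{P:cone}(b), {\em $R_P$ preserves angles in both metrics}.

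A sequence of pairs {\em converges} to $(b,\hat b,\Phi)$ if the sources converge to $b,\hat b\in\Sinf$ and the maps $\Phi_P$ converge in $C^1$ to an embedding $\Phi$. By (F2), the derivatives $\Phi'_P$ are then uniformly Lipschitz.

Let $P_n$ and $Q_n$ converge to the same limit. Write $p,\hat p$ and $q,\hat q$ for their sources, dropping the index $n$. Suppose that
\[ \delta=\|\beta_p-\beta_q\|+\|\beta_{\hat p}-\beta_{\hat q}\|>0. \]
By Lemma~\ref{L:harnack}, along a subsequence $(\beta_p-\beta_q)/\delta\to f$ and $(\beta_{\hat p}-\beta_{\hat q})/\delta\to\hat f$. Each limit is Lipschitz and vanishes everywhere or nowhere, and they do not both vanish. For $z$ on the ray from $b$ beyond $\Sigma(s)$, put
\[ V(s,z)=\frac{f}{(1-\beta_b^2)(u_b+u_z)}\bigg|_{\Sigma(s)}. \]
If $s$ is not a cut, write $V(s)$ for the value when $z$ is the endpoint of the ray. Define $\hat V$ similarly.

\begin{lemma}\label{L:compare}
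Along a subsequence, $(\Phi_Q-\Phi_P)/\delta$ converges uniformly to a continuous function $B$. Whenever neither $s$ nor $\Phi(s)$ is a cut,
\[ B(s)=\hat V(\Phi(s))-\Phi'(s)V(s). \]
\end{lemma}

\begin{proof}
Let $a,\hat a$ be the endpoints of the rays from $p$ through $s$ and from $\hat p$ through $\Phi_P(s)$. Put
\[ D(s)=\Phi_Q(s_q(a))-s_{\hat q}(\hat a). \]
In this proof, ``good'' refers to both fronts of $P$.

\medskip\noindent{\em Step 1: There is $c_0>0$ such that, for large $n$, $D(s)=0$ whenever $s$ is $\ell$-good, $\ell\leq1$ and $\delta+|D(s)|\leq c_0\ell$.}

Otherwise we have a sequence with $D(s)\neq0$ and $(\delta+|D(s)|)/\ell\to0$. Fix a large $N$, and let $x,\hat x$ be the points of depth $1/(N|D(s)|)$ on the two rays. Since $N|D(s)|\ll\ell$, goodness and (F2) show that $p$ and $\hat p$ see discs of a fixed radius about $x$ and $\hat x$. So do $q$ and $\hat q$. Indeed, by \eqref{E:shift}, their geodesics to these discs stay within $C\delta\ll\ell$ of those from $p$ and $\hat p$ after crossing the windows.

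Translate $x$ and $\hat x$ into a compact set and pass to a subsequence. Then $p$ and $q$ tend to one point $b_N$, while $\hat p$ and $\hat q$ tend to one point $\hat b_N$. The maps $R_P$ and $R_Q$ converge to two affine maps from the coordinate $\theta_{b_N}$ to the coordinate $\theta_{\hat b_N}$. Their slopes are $\asymp1$. The slopes are equal, because $\Phi_P'/\Phi_Q'\to1$ and, by \eqref{E:riccati}, the expansions from window to disc for $P$ and $Q$ have ratio tending to $1$. By the choice of $x$, the constant terms differ by an amount $\asymp1/N$.

By Lemma~\ref{L:limit}, both limit maps are also affine for $\varphi_2$. So there is $\sigma$ with $|\sigma|\asymp1/N$ such that $h_{b_N}(\,\cdot+\sigma)$ is an affine function of $h_{b_N}$, on an interval independent of $N$. Iterate this relation and let $N\to\infty$. A diagonal argument gives a map $h$ as in Lemma~\ref{L:limit} with
\[ h(\theta+\sigma)=A_1(\sigma)h(\theta)+A_2(\sigma) \]
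for all small $\theta$ and $\sigma$. Integrating against a bump function of $\sigma$ shows that $h$ is smooth near $0$. It is therefore bi-Lipschitz on some interval, contrary to Lemma~\ref{L:limit}.

\medskip\noindent{\em Step 2: The difference $E=\Phi_Q-\Phi_P$ satisfies $\|E\|\leq C\delta$ and $\|E'\|\leq C\sqrt\delta$.}

By \eqref{E:shift}, $D=E+O(\delta)$. So Step 1 applies with $\ell=C(\|E\|+\delta)$, which tends to $0$. By Lemma~\ref{L:cuts}(d), $|E|\leq C\delta$ on an $\ell^{2/3}$-dense set. Since $E'$ is uniformly Lipschitz,
\[ \|E\|\leq C\delta+C(\|E\|+\delta)^{4/3}. \]
This gives the first bound, and interpolation gives the second.

\medskip\noindent{\em Step 3: Convergence.}

We now have a $C\delta^{2/3}$-dense set of $C'\delta$-good parameters at which $D=0$, with $C'$ as large as we like. At such an $s$, the point $a$ sees the whole arc between $s$ and $s_q(a)$, and similarly for $\hat a$. Linearizing $\beta_q+\beta_a=0$ gives
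\begin{equation}\label{E:linear}
s_q(a)-s=\frac{(\beta_p-\beta_q)(s)}{(1-\beta_p^2)(u_p+u_a)}+o(\delta).
\end{equation}
The same holds in the other window, and $D(s)=0$ becomes
\begin{equation}\label{E:balance}
E(s)=\big(s_{\hat q}(\hat a)-\Phi_P(s)\big)-\Phi'(s)\big(s_q(a)-s\big)+o(\delta).
\end{equation}

Fix $\Lambda$, and consider an interval of sufficiently small length $r$. By Lemma~\ref{L:cuts}(a), the cuts of depth $\leq\Lambda$ of the two fronts of $P$ divide it into $O(\log^2\Lambda)$ pieces. By (F3), \eqref{E:linear} and \eqref{E:balance}, $E/\delta$ oscillates by at most $C(r+\Lambda^{-2})+o(1)$ over the good parameters in one piece. By Step 2, it changes by only $O(\delta^{1/6})$ over a distance $C\delta^{2/3}$. So its oscillation on the whole interval is at most
\[ C\log^2\Lambda\,(r+\Lambda^{-2})+o(1). \]
Thus the bounded sequence $E/\delta$ is equicontinuous. Pass to the limit in \eqref{E:balance}, using the continuity of $m$.
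\end{proof}

We shall compare the jumps of $V$ and $\hat V$. Suppose that $b$ sees a cone point $\xi$ through $\Sigma(s)$, and let $\alpha=\theta_\xi(b)$. By (F1), the one-sided limits of $V$ at $s$ are
\begin{equation}\label{E:jump}
V(s,\xi)+\frac{c\,f(s)}{m(\alpha)+m(\alpha\pm\pi)},
\end{equation}
with the same $c>0$ on both sides. If the ray in direction $\alpha\pm\pi$ is singular, $m(\alpha\pm\pi)$ means a one-sided limit.

\subsection{Recurrence}

Suppose that Proposition~\ref{P:nojump} fails for a generic direction $\theta_0$ at $\zeta$.

\begin{lemma}\label{L:lip}
Every limit of pairs has a neighborhood in which any two pairs satisfy $\|\beta_{\hat p}-\beta_{\hat q}\|\leq C\|\beta_p-\beta_q\|$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{L:compare} applies with $f=0$ and $\hat f$ nowhere zero, so $\hat V$ has no jumps on $\Phi(\Sigma)$. By Corollary~\ref{C:typical}, a typical ray from $\hat b$ through $\Phi(\Sigma)$ has late $\eta$-clear $\epsilon$-passages at translates of $\zeta$, with $\epsilon\ll\eta$ and direction near $\theta_0$. Then $\hat b$ sees such a translate through $\Phi(\Sigma)$, and \eqref{E:jump} gives a jump.
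\end{proof}

\begin{lemma}\label{L:return}
Let $j,k\in\mathbb Z$ and $r>0$. For suitable windows there is a convergent sequence of limits of pairs, with distinct first sources, such that each term $(b,\hat b,\Phi)$, and the limit, has these properties:
\begin{enumerate}
\item[(a)] $b$ and $\hat b$ see $\zeta$ through the windows, and $\Phi(s_b(\zeta))=s_{\hat b}(\zeta)$;
\item[(b)] $\theta_\zeta(b)$ is within $r$ of $\theta_0+j\pi$, and $\theta_\zeta(\hat b)$ is within $r$ of one of $\theta_0+(k\pm1)\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\theta|<r$, let $\gamma_\theta$ and $\hat\gamma_\theta$ be the rays from $\zeta$ in the directions $\theta_0+(j+1)\pi+\theta$ and $\theta_0+k\pi+\theta$. For $\theta$ in a set $I$ of positive measure, both rays satisfy Corollary~\ref{C:typical} and
\begin{equation}\label{E:tame}
d(\gamma(t),\CC\smallsetminus\{\zeta\})\geq ce^{-t/2}\qquad(t\geq0).
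\end{equation}
For a set of $\tau$ of lower density at least $1/2$, the points of depth $e^\tau$ on both rays are $c$-clear. Translating these two points into a compact set turns $(\theta,\tau)$ into a pair with $\Phi'\asymp1$. By compactness, finitely many neighborhoods as in Lemma~\ref{L:lip} contain all these pairs with $\tau$ large. So for arbitrarily large $T$, one fixed neighborhood contains the pairs of a set $\Omega\subset I\times[\sqrt T,T]$ of measure at least $cT$.

For $P=(\theta_P,\tau_P)\in\Omega$ with first source $p$, let $y_P=\beta_p(0)$, where $0$ is the midpoint of the window. Given a small $\epsilon>0$, put
\[ U_P=\big[y_P+\epsilon e^{-\tau_P},\ y_P+2\epsilon e^{-\tau_P}\big]. \]
The constants below do not depend on $\epsilon$, and $T$ is large in terms of $\epsilon$.

\medskip\noindent{\em Overlaps give returns.}
Suppose that $U_P$ meets $U_Q$ and $\tau_Q\geq\tau_P+C$. Then $y_Q-y_P\asymp\epsilon e^{-\tau_P}$. By Lemmas~\ref{L:harnack} and~\ref{L:lip}, the sources of $P$ and $Q$ subtend angles $O(\epsilon e^{-\tau_P})$ at all points of both windows.

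Start where a ray of $P$ crosses its window, and follow the geodesics back to the two sources. By (F1) and (F2), they are $O(\epsilon e^{-t})$ apart at distance $t$ from the source of $P$, as long as no cone point comes between them. By \eqref{E:tame}, none does. Near that source, the ray of $Q$ is within $Ce^{-\tau_P}\ll\epsilon$ of the geodesic we followed.

Thus $\gamma_{\theta_Q}$ and $\hat\gamma_{\theta_Q}$ both have $C\epsilon$-passages at translates of $\zeta$, at depths $\asymp e^{\tau_Q-\tau_P}$. The second has direction within $r+C\epsilon$ of one of $\theta_0+(k\pm1)\pi$. The first passes on the side prescribed by the sign of $y_Q-y_P$. So for a suitable orientation of the window, its direction is within $r+C\epsilon$ of $\theta_0+j\pi$. Call two such passages at comparable depths a {\em double passage}. Let $n_T(\theta)$ count those of depth at most $Ce^T$.

\medskip\noindent{\em Counting overlaps.}
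The function $w=\int_\Omega|U_P|^{-1}1_{U_P}\,dP$ has bounded support and integral at least $cT$. By Cauchy--Schwarz,
\[ cT^2\leq\int w^2\leq\frac2\epsilon\int_\Omega\int_{\{P\,:\,\tau_P\leq\tau_Q,\ U_P\cap U_Q\neq\emptyset\}}e^{\tau_P}\,dP\,dQ. \]
The source $p$ determines $\tau_P$ up to $O(1)$ and $\theta_P$ up to $O(e^{-\tau_P})$. So each $p$ contributes $O(1)$ to the inner integral. Those with $\tau_P\geq\tau_Q-C$ lie a bounded distance from $q$, and the others give distinct double passages. The inner integral is therefore at most $C(n_T(\theta_Q)+1)$, and
\[ \int_In_T(\theta)\,d\theta\geq c\epsilon T. \]
Since $n_T\leq CT$, Fatou's lemma gives $\theta\in I$ with $\limsup n_T(\theta)/T\geq c\epsilon$.

\medskip\noindent{\em Taking limits.}
Fix a small $\eta$, independent of $\epsilon$, and let any $N$ directions at $\zeta$ be given. By Corollary~\ref{C:typical}, for small $\epsilon$ there are arbitrarily late double passages that are $\eta$-clear on both rays and whose first direction is $\eta/N$ away from the given ones. Translate both of the cone points passed to $\zeta$, and place windows a small fixed distance before it. The sources see discs of radius $c\eta$ there, and $\Phi'\asymp1$. Letting $\epsilon\to0$ gives a limit satisfying (a) and (b), with a new direction $\theta_\zeta(b)$. We obtain infinitely many such limits with the same $\eta$, and we take a convergent subsequence.
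\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:nojump}]
Approximate the $n$th and $(n+1)$st terms of the sequence in Lemma~\ref{L:return} by pairs $P_n$ and $Q_n$. The two terms have distinct first sources. So we can approximate closely enough that the equation in (a) holds for $P_n$ and $Q_n$ up to $o(\delta)$. Then \eqref{E:linear} and \eqref{E:balance} hold with $\zeta$ in place of $a$ and $\hat a$. In the limit, at $s=s_b(\zeta)$,
\[ B(s)=\hat V(\Phi(s),\zeta)-\Phi'(s)V(s,\zeta). \]
Subtract this from the two one-sided limits of the identity in Lemma~\ref{L:compare}, and use \eqref{E:jump}. Since $f(s)$ and $\hat f(s)$ do not both vanish, the ratio
\[ \frac{m(\alpha)+m(\alpha+\pi)}{m(\alpha)+m(\alpha-\pi)} \]
takes the same value at $\alpha=\theta_\zeta(b)$ and at $\alpha=\theta_\zeta(\hat b)$.

Put $m_j=m(\theta_0+j\pi)$, $\omega_j=m_{j-1}+m_j$ and $\lambda_j=\omega_{j+1}/\omega_j$. Letting $r\to0$ gives
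\[ \lambda_j\in\{\lambda_{k-1},\lambda_{k+1}\}\qquad\text{for all }j,k. \]
So after a shift of the index, $\lambda_1,\lambda_2,\ldots$ repeats a pattern $x,x,y,y$, possibly with $x=y$. The $\omega_j$ are bounded above and below, so $xy=1$. Hence $\omega_j/\omega_1$ repeats the pattern $1,x,x^2,x$, and for every $n$
\[ m_{4n+4}-m_{4n}=\omega_4-\omega_3+\omega_2-\omega_1=-\omega_1(1-x)^2. \]
As $m$ is bounded, $x=1$. Thus every $\lambda_j$ equals $1$, contrary to the choice of $\theta_0$.
\end{proof}

\section{Holonomy}\label{S:holonomy}

\subsection{A flat connection}

\begin{lemma}
The function $m$ extends continuously to $T^1\dot S$, and it is uniformly Lipschitz on the fibers.
\end{lemma}

\begin{proof}
For $x$ outside countably many geodesics, every cut of the pencil at $x$ reaches its cone point in a generic direction. By Proposition~\ref{P:nojump} and (F1), $m$ has no jumps on such a fiber. Apply (F3) between consecutive cuts of depth $\leq\Lambda$ and sum. By Lemma~\ref{L:cuts}(b),
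\[ |m(\theta)-m(\theta')|\leq C|\theta-\theta'|+C/\Lambda. \]
Let $\Lambda\to\infty$. The lemma follows, because $m$ is continuous on its domain, which is dense in every fiber.
\end{proof}

Let $v^\perp$ be $v$ rotated by $\pi/2$. Call a unit vector field $v$ along a path $x$ {\em asymptotic} if
\begin{equation}\label{E:connection}
\nabla_{\dot x}v=-m(v)\langle\dot x,v^\perp\rangle v^\perp .
\end{equation}
If $a\in\Sinf$ sees an open set, then the field pointing to $a$ is asymptotic there. Solving \eqref{E:connection} along a path of length $l$ gives an $e^{Cl}$-bi-Lipschitz map between fibers, the {\em holonomy} of the path.

\begin{lemma}
The holonomy depends only on the homotopy class of the path in $\dot S$.
\end{lemma}

\begin{proof}
Divide a coordinate square into squares of side $r$. By Lemma~\ref{L:cuts}(c), the holonomy around a small square fixes all directions outside a set of measure $O(r)$. Its derivative is $1+O(r)$. So it moves points by $O(r^2)$, and its $L^1$ distance from the identity is $O(r^3)$. The holonomy around the large square is a product of $O(r^{-2})$ conjugates of these maps. The conjugating maps and the partial products come from paths of bounded length, so they are uniformly bi-Lipschitz. The product is thus within $O(r)$ of the identity in $L^1$, for every $r$.
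\end{proof}

At a cone point $\zeta$ let $\bS_\zeta=\mathbb R/2\pi\mathbb Z$, where $\mathbb R$ is the universal cover of the circle of directions. Over the universal cover of a punctured disc about $\zeta$, radial Levi-Civita transport identifies each fiber with $\bS_\zeta$. In this trivialization \eqref{E:connection} has bounded coefficients. So holonomy extends to paths through $\zeta$, and the holonomy around $\zeta$ is rotation of $\bS_\zeta$ by the cone angle. The map $h_\zeta$ descends to $\bS_\zeta$. It commutes with this rotation and with the half-turn.

Along a geodesic $\gamma$, the angle $\psi$ from $\dot\gamma$ to an asymptotic field satisfies
\begin{equation}\label{E:psi}
\dot\psi=m\sin\psi .
\end{equation}
Let $H$ be the holonomy of a segment, and put $\Lambda=\exp\int m(\dot\gamma)$. If $|H(\psi)|\leq\pi-c$, then $\int|\psi|\leq C|H(\psi)|$. Differentiating \eqref{E:psi} in the initial value then gives
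\begin{equation}\label{E:expand}
\log H'(\psi)=\log\Lambda+O(|H(\psi)|)
\end{equation}
almost everywhere. Once $|\psi|$ reaches $\pi/2$, it takes a long time to approach $\pi$. So \eqref{E:expand} applies whenever $|\psi|\leq C/\Lambda$. The function $\exp(-\int m(\dot\gamma))$ is a Jacobi field, so constancy of the Wronskian gives $\Lambda\asymp J_x(y)$ for a segment $[x,y]$ of length at least $1$. In particular, reversing the segment changes $\Lambda$ by a bounded factor.

\begin{lemma}\label{L:holder}
There is $\vartheta>0$ such that all holonomies are $C^{1+\vartheta}$.
\end{lemma}

\begin{proof}
It suffices to treat a short geodesic arc $\sigma$. Let $v$ be an asymptotic field along $\sigma$ and transverse to it. Push $\sigma(s)$ along the geodesic tangent to $v(s)$ for time $t-\int_0^s\langle v,\dot\sigma\rangle$.

By (F1), $u_\chi>m$ in the direction of a cone point $\chi$. So $v$ points at $\chi$ at most once on each subarc that $\chi$ sees. Hence at most $e^{Ct}$ of our segments meet cone points. Between these, $\sigma$ is pushed to arcs orthogonal to the segments. Their total length is at most $Ce^{-t}$, since $m\geq1$.

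Thus $\sigma$ is homotopic to a concatenation of at most $e^{Ct}$ geodesic segments tangent to the transported field, and of arcs of total length $O(e^{-t})$. Each initial part of this path is homotopic to a path of length $O(t)$. By \eqref{E:expand}, the logarithm of the derivative of the holonomy oscillates by at most $Ce^{-t}+e^{Ct}r$ on the $r$-neighborhood of $v(0)$. Take $t=c\log(1/r)$.
\end{proof}

\subsection{Conjugating the holonomies}

The next result plays the role of the conjugacy of holonomies in \cite[\S5]{ELS}.

\begin{proposition}\label{P:conj}
Suppose that cone points $\zeta,\xi$ see each other, and let $H_i$ be the $\varphi_i$-holonomy of the $\varphi_i$-segment between them. Then $h_\xi\circ H_1=H_2\circ h_\zeta$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the $\varphi_1$-segment. If $\sigma(s)$ sees a third cone point $\chi$, transport the direction of $\chi$ back to $\bS_\zeta$, and call the result $w_\chi(s)$. By (F1),
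\[ |w_\chi'|\leq C(u_\chi-m)\leq CJ_{\sigma(s)}(\chi)^{-2}. \]
By Lemma~\ref{L:cuts}(b), $\sum_\chi\int|w_\chi'|<\infty$. So almost every asymptotic field $v$ along $\sigma$ points at a cone point only finitely often. After discarding countably many fields, it does so along chain lines, and its directions at $\zeta$ and $\xi$ are generic. By continuity it suffices to treat such a field. Say it points to the left of $\sigma$.

Between two of the exceptional moments, the endpoint of the ray of $v$ is constant, since otherwise the rays would sweep across a cone point. So the rays fill finitely many ideal triangles with bases on $\sigma$ and no cone points inside. Their infinite sides lie on chain lines that make angle $\pi$ toward the triangle. The adjacent chain lines of two consecutive triangles agree up to a cone point to the left of $\sigma$.

By Proposition~\ref{P:cone}, the corresponding $\varphi_2$-lines form the same pattern. Indeed, a chain line crosses $\sigma$ when it separates $\zeta$ from $\xi$. A cone point $\chi$ lies inside one of the triangles exactly when it lies between the two lines and $0<\theta_\zeta(\chi)-\theta_\zeta(\xi)<\pi$. The fields pointing to the ideal vertices of the $\varphi_2$-triangles therefore join up to a continuous asymptotic field. Its end values are the images of those of $v$ under $h_\zeta$ and $h_\xi$.
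\end{proof}

\subsection{Local discreteness}

Fix a cone point $\zeta_0$, and put $\bS=\bS_{\zeta_0}$ and $h=h_{\zeta_0}$. We regard $\bS$ as one circle with two coordinates, related by $h$. Let $G$ be the group of orientation preserving homeomorphisms of $\bS$ that are $C^{1+\vartheta}$ diffeomorphisms in both coordinates.

Every loop in $\dot S$ can be pulled tight to a chain of segments between cone points and turns around them. So by Lemma~\ref{L:holder} and Proposition~\ref{P:conj}, $G$ contains the holonomy of every loop, for either metric. It also contains the half-turn of each $\bS_\zeta$, transported to $\bS$ along any path.

Say that $g\in G$ is {\em $M$-controlled} on an interval $I$ if, in both coordinates, the $\vartheta$-H\"older seminorm of $\log g'$ on $I$ is at most $M|I|^{-\vartheta}$. We say {\em controlled} when $M$ is a uniform constant. This property passes to inverses and to products of boundedly many elements. A word in a fixed finite subset of $G$ is controlled on $I$ if the successive images of $I$ have exponentially increasing lengths and the last has length at least $c$. This is the usual distortion estimate.

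\begin{lemma}\label{L:zoom}
For every interval $I$, some $g\in G$ is controlled on $I$ and has $|gI|\geq c$. Moreover $h$ and $h^{-1}$ are H\"older.
\end{lemma}

\begin{proof}
A sufficiently wide sector contains a cone point. So by (F2), an interval of directions $(\theta,\theta+r)$ at $\zeta_0$ contains a cut of depth $\Lambda\leq C/r$, and $\Lambda\to\infty$ as $r\to0$. The holonomy of the segment to that cone point takes $\theta$ to a direction at a definite angle from the backward one. By Proposition~\ref{P:conj}, this is true in both metrics. By \eqref{E:expand}, both derivatives at $\theta$ are large.

Returning to $\zeta_0$ along one of finitely many fixed paths in $S$, we get an element of $G$ with derivative greater than $2$ near $\theta$ in both coordinates. Cover $\bS$ by finitely many such neighborhoods, and apply the corresponding elements to $I$ until it has definite length. The product is controlled. The number of steps is $\asymp\log(1/|I|)$ in either coordinate, which gives the H\"older bounds.
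\end{proof}

\begin{lemma}\label{L:finite}
For each $M$, only finitely many $g\in G$ are $M$-controlled on some interval $I$ with $|I|,|gI|\geq1/M$. In particular $G$ is countable.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:zoom}, the affinely normalized restrictions of $h$ to intervals form a precompact family. Each limit is a restriction of $h$ composed on both sides with $C^1$ diffeomorphisms. By Lemma~\ref{L:limit}, no limit is affine.

We claim that there is $\epsilon>0$ with the following property. If $|\log g'|\leq\epsilon$ on $I$ in both coordinates, and the midpoint $x$ of $I$ has $|gx-x|\leq\epsilon|I|$, then $gx=x$. If not, take counterexamples with $\epsilon\to0$, and normalize $h$ on the interval of length $N|gx-x|$ about $x$. A limit conjugates translation by $1/N$ to a translation. Letting $N\to\infty$ gives an affine limit, which is impossible.

It follows that an element fixing an interval pointwise is the identity: apply the claim near an end of a maximal such interval. Now an infinite sequence of elements as in the lemma has a subsequence $g_n$ that converges in $C^1$ on a fixed interval, in both coordinates. By the claim, $g_n^{-1}g_{n+1}$ eventually fixes an interval pointwise. So the $g_n$ are not distinct.
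\end{proof}

\section{Proof of the Variable Curvature Support Theorem}\label{S:proof}

\subsection{Lines and their ends}

Let $Y$ be the set of $y=(x,\kappa_y)$, where $x\in\dot S$ and $\kappa_y\colon\bS\to T^1_xS$ is an element of $G$ followed by the holonomy of a path from $\zeta_0$ to $x$. This is a covering of $\dot S$, possibly disconnected. The group $G$ acts by $\kappa\mapsto\kappa g^{-1}$, simply transitively on each fiber. Give $Y$ the lifted metric, and let $\bar Y$ be its completion. Lift each triangle of a geodesic triangulation of $S$ to get a fundamental domain $Y_0$.

Each $a\in\bS$ defines an asymptotic field $X_a(y)=\kappa_y(a)$. The {\em visual measure} of $y$ is the pullback of angle by $\kappa_y$. A {\em line} is a complete oriented geodesic in $\bar Y$ that makes angle $\pi$ on one side at each cone point. Its {\em ends} $(\kappa_y^{-1}(-\dot\gamma),\kappa_y^{-1}(\dot\gamma))$ do not depend on the point $y$ on it. Equation \eqref{E:psi} has two immediate consequences.
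\begin{enumerate}
\item[(L1)] The ends are local $C^1$ coordinates on the set of unit vectors crossing a geodesic arc.
\item[(L2)] If a pair $(b,a)$ links the ends of a line, then the angle from $X_a$ to $X_b$ runs strictly monotonically through $(0,2\pi)$ along that line. So there is exactly one point at which a line with ends $(b,a)$ crosses it.
\end{enumerate}
In particular, every pair of distinct points occurs as the ends of a line. Call a pair {\em regular} if no line with these ends meets a cone point. Since $G$ is countable, almost every pair is regular.

\begin{proposition}\label{P:proper}
There is $d<\infty$ such that each regular pair is the pair of ends of exactly $d$ lines. If $y_n\in g_nY_0$ with the $g_n$ distinct, then a subsequence of the visual measures of the $y_n$ converges to a point mass.
\end{proposition}

\begin{proof}
Let $\gamma$ have regular ends $(b,a)$, and write $\gamma(t)\in g_tY_0$. The elements $g_{t+1}^{-1}g_t$ lie in a fixed finite set. Let $t_0<t$, and put $\Lambda=\exp\int_{t_0}^tm(\dot\gamma)$. By \eqref{E:expand}, $g_t^{-1}g_{t_0}$ expands an interval of length $\asymp1/\Lambda$ about $g_{t_0}^{-1}a$ to definite length. It is controlled there. Indeed, counted backward from time $t$, the lengths of the intermediate intervals decay exponentially, and this holds in both coordinates because $h$ is H\"older. In the same way, $g_{t_0}^{-1}g_t$ expands an interval of length $\asymp1/\Lambda$ about $g_t^{-1}b$ to definite length, and is controlled there.

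Let $\hat\gamma$ be another line with these ends. Choose $\hat g_t$ so that $\hat g_tY_0$ meets $\hat\gamma$ and $(\hat g_t^{-1})'(a)\asymp(g_t^{-1})'(a)$. Put $f_t=\hat g_t^{-1}g_t$. The fixed element $f_0$ is $1$-controlled on all sufficiently small intervals. So for large $t$, the element $f_t$ is controlled on an interval of definite length about $g_t^{-1}a$, with derivative $\asymp1$. By Lemma~\ref{L:finite}, it lies in a finite set that does not depend on the two lines. Hence it has bounded $C^{1+\vartheta}$ norm on the whole circle, as does its inverse.

For arbitrary $t_0$ and large $t$, write
\[ f_{t_0}=(\hat g_{t_0}^{-1}\hat g_t)\,f_t\,(g_t^{-1}g_{t_0}). \]
This shows that $f_{t_0}$ is controlled, with derivative $\asymp1$, on an interval of definite length about $g_{t_0}^{-1}b$. So there is a finite set $\mathcal F\subset G$ with the following property:
\begin{equation}\label{E:fellow}
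\text{if a line with regular ends meets $gY_0$, every line with those ends meets $g\mathcal FY_0$.}
\end{equation}
At most one line with given ends crosses each edge of the triangulation. So only finitely many lines have given regular ends. By (L2), crossing is a bijection between the lines belonging to two linked regular pairs. Hence their number is a constant $d$.

By (L1) and compactness, there is a finite union of translates of $Y_0$ that is met, for each nearly antipodal pair, by a line with those ends. By the intermediate value theorem, every point lies on a line with antipodal ends. So after moving $y_n$ within $g_nY_0$, it lies on a line with nearly antipodal regular ends. Choose a line $\gamma_n$ with the same ends and with $\gamma_n(0)$ in that finite union. By \eqref{E:fellow}, $\gamma_n(t_n)\in g_n\mathcal FY_0$ for some $t_n$, and necessarily $|t_n|\to\infty$. By \eqref{E:psi}, the visual measures of $\gamma_n(t_n)$ concentrate at a point along a subsequence. Those of $y_n$ are uniformly comparable to them.
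\end{proof}

It follows that cone points of $\bar Y$ have finite stabilizers. So $\bar Y$ is a surface on which $G$ acts properly, and its cone angles are multiples of $2\pi$.

By (L1), the Liouville measure near each of the $d$ lines with given regular ends defines a density at that pair. The share of one line in the sum of these $d$ densities is a flow invariant function on $T^1\dot S$. By Proposition~\ref{P:ergodic}, it equals $1/d$ almost everywhere. Thus {\em the Liouville measure on lines is the pullback of one $G$-invariant measure $\mu$ on pairs of ends}.

\subsection{Angles}

For $y,y'\in\bar Y$, write $y\sim y'$ if their visual measures are equal. We now run Otal's argument \cite{Otal}, comparing each angle with an average of $d$ angles.

\begin{proposition}\label{P:angles}
Suppose that two lines cross at $y\in Y$, and that two lines with the same ends cross at $y'\in\bar Y$. Then $y\sim y'$.
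\end{proposition}

\begin{proof}
Let $v$ be a unit vector with regular ends, and let $R_\alpha v$ be its rotation by $\alpha\in(0,\pi)$. By (L2), each of the $d$ lines with the ends of $v$ is crossed at one point by a line with the ends of $R_\alpha v$. Let $\bar\alpha(v,\alpha)$ be the mean of the $d$ crossing angles. Let $F(\alpha)$ be the mean of $\bar\alpha(v,\alpha)$ over $v\in T^1\dot S$. Then $F$ is continuous on $(0,\pi)$, and $F(\pi-\alpha)=\pi-F(\alpha)$.

Up to a constant factor, $\sin\alpha\,dv\,d\alpha$ is the product of the Liouville measures of the two crossing lines. It is therefore pulled back from $\mu\times\mu$, and averaging over the $d$ crossings preserves its integrals. For convex $\phi$, Jensen's inequality gives
\begin{equation}\label{E:jensen}
\int_0^\pi\phi(F(\alpha))\sin\alpha\,d\alpha\leq\int_0^\pi\phi(\alpha)\sin\alpha\,d\alpha .
\end{equation}

Next we show that $F$ is superadditive. Take regular pairs $(b_j,a_j)$ with $a_1,a_2,a_3,b_1,b_2,b_3$ in counterclockwise order. Let $\ell_j$ be the union of the $d$ lines with ends $(b_j,a_j)$. Say that $y$ is to the left or right of $\ell_j$ according as the arc $[a_j,b_j]$ has visual measure greater or less than $\pi$. Let $\Delta$ be the set of points whose sides of $\ell_1,\ell_2,\ell_3$ are (left, right, left) or (right, left, right). In either case, three closed arcs with no common point each have measure at least $\pi$. So $\Delta$ has compact closure, by Proposition~\ref{P:proper}.

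By (L2), $\partial\Delta$ consists of one segment of each line, namely the segment between its two crossing points. Just as for three lines in the plane, the clockwise boundary runs along $\ell_2$ from $\ell_1$ to $\ell_3$, along $\ell_3$ from $\ell_2$ to $\ell_1$, and along $\ell_1$ from $\ell_3$ to $\ell_2$.

The form $\varpi=\langle\nabla X_{a_1},X_{a_1}^\perp\rangle$ satisfies $d\varpi=-K\,dA$. It is bounded by \eqref{E:connection}, so cone points contribute nothing in Stokes' theorem. If $\psi_j$ is the angle from $X_{a_1}$ to $X_{a_j}$, then $d\psi_j=-\varpi$ along $\ell_j$. Hence
\begin{equation}\label{E:stokes}
\sum_{\ell_1\cap\ell_2}\psi_2+\sum_{\ell_2\cap\ell_3}(\psi_3-\psi_2)-\sum_{\ell_1\cap\ell_3}\psi_3=\int_\Delta K\,dA\leq0 .
\end{equation}
Apply this to the ends of $v$, $R_{\alpha_1}v$ and $R_{\alpha_1+\alpha_2}v$, and integrate over $v$. We get $F(\alpha_1)+F(\alpha_2)\leq F(\alpha_1+\alpha_2)$.

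If $F(\alpha)<\alpha$ on some interval $(0,x)$, then $\phi(\alpha)=\max(x-\alpha,0)$ violates \eqref{E:jensen}. So $F(\alpha)\geq\alpha$ for arbitrarily small $\alpha$. Superadditivity and continuity extend this to all $\alpha$, and symmetry gives $F(\alpha)=\alpha$.

Equality now holds in \eqref{E:jensen} for strictly convex $\phi$. So almost always all $d$ crossing angles equal $\alpha$. Equality also holds almost always in \eqref{E:stokes}. So $\Delta$ is empty, and the $d$ crossing points do not depend on $\alpha$. For almost every $v$, these $d$ points are therefore equivalent to the base point of $v$.

Finally, approximate the crossing at $y'$ by $(v,R_\alpha v)$ for such a $v$. By (L1), one of the $d$ crossing points is close to $y$. Visual measures vary continuously, so $y\sim y'$.
\end{proof}

\begin{proposition}\label{P:orbifold}
The metric $\varphi_1$ is the pullback of a negatively curved orbifold metric by an even branched covering.
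\end{proposition}

\begin{proof}
By (L2) and Crofton's formula, the distance between two points of a line is a constant times the $\mu$-measure of the pairs for which they lie on opposite sides. So this distance depends only on the two visual measures.

Let $y\sim y'$, and let $z$ be at a small distance $r>0$ from $y$ in a direction $X_a$. Take a line through $y'$ in a direction $X_a$. It has the same ends as the line through $y$ and $z$. By (L2) and Proposition~\ref{P:angles}, it contains a point $z'\sim z$. This point lies at distance $r$ ahead of $y'$.

Consequently, equivalent regular points have neighborhoods that $\sim$ identifies isometrically. Taking $y=y'$ to be a cone point, we see that rotation by $2\pi$ is an isometry near $y$ that preserves classes. There are no other identifications near a point $y$. Indeed, if points in two different directions modulo $2\pi$ were equivalent, then Proposition~\ref{P:angles} or Crofton's formula would force them to equal $y$.

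Thus $Z=\bar Y/\!\sim$ is a surface with a metric that pulls back to that of $\bar Y$, and all its total angles are $2\pi$. It is Hausdorff because visual measures vary continuously. The group $G$ acts on $Z$ by orientation preserving isometries, and the action is proper by Proposition~\ref{P:proper}. So $\CO=Z/G$ is a negatively curved orbifold, and $S=\bar Y/G\to\CO$ is a locally isometric branched covering. If $y$ is a cone point, then $\kappa_y^{-1}R_\pi\kappa_y\in G$ acts on $Z$ as the half-turn about the image of $y$. So cone points map to points of even order.
\end{proof}

\subsection{Matching the orbifolds}\label{S:end}

We use the following form of the Current Support Theorem \cite[Lemma 6.5 and Proposition 6.6]{ELS}. Let $\psi_1,\psi_2$ be hyperbolic cone metrics with the same support whose groups $\Gamma_i^0$ are discrete. Let $q_i^0\colon S\to\mathbb H/\Gamma_i^0$ be the branched coverings induced by the developing maps. Then $q_2^0\circ f=F\circ q_1^0$ for some homeomorphism $f$ of $S$ isotopic to the identity and some orbifold homeomorphism $F$.

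\begin{proof}[Proof of the Variable Curvature Support Theorem]
Condition (1) clearly gives equal supports, and so does (2) by Theorem~\ref{T:deform}.

Conversely, suppose that the supports agree and (1) fails. By Theorem~\ref{T:HP}, the currents are not proportional. By Proposition~\ref{P:orbifold} and symmetry, each $\varphi_i$ is pulled back by an even branched covering $q_i\colon S\to\CO_i$. By Gauss--Bonnet, $\CO_i$ admits a hyperbolic metric. Pull it back to a hyperbolic cone metric $\psi_i$. By Theorem~\ref{T:deform},
\[ \CG_{\psi_1}=\CG_{\varphi_1}=\CG_{\varphi_2}=\CG_{\psi_2}. \]

The group $\Gamma_i^0$ lies in the Fuchsian group of $\CO_i$. So it is discrete, and $q_i$ factors through the even branched covering $q_i^0$. Hence $\varphi_i=(q_i^0)^*\rho_i$ for a negatively curved metric $\rho_i$. With $f$ and $F$ as above, $f^*\varphi_2=(q_1^0)^*F^*\rho_2$. This is (2), with $q=q_1^0$.
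\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:flexible}]
A flexible metric is a pullback by the theorem. Conversely, perturbing an orbifold metric inside a small disc gives pullbacks that are not homothetic to the original one. They have the same support by Theorem~\ref{T:deform}. In the proof above, $q_1$ and $\psi_1$ can be chosen once and for all from $\varphi_1$. So one covering $q_1^0$ serves for every $\varphi_2$.
\end{proof}

\subsection{A remaining question}

The nonpositively curved case of (Q6) in \cite{ELS} is not settled here, since we use uniform expansion from Lemma~\ref{L:cuts} onward. In that setting the affine deformations of \cite{DELS} are an additional source of equal supports. Are there any others?

\end{document}
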